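# Decomposition by Dissection: Near-Optimal Sum-Rate Maximization in Planar Networks in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract**—Sum-rate maximization by power control is NP-hard, and the efficient methods in common use guarantee only stationarity. We show that the *global* optimum can be approached to any fixed accuracy in polynomial time when the gains come from path loss in the plane. Positions, density, link lengths and weights are arbitrary. The results are: i) a deterministic polynomial-time approximation scheme (PTAS) for the weighted Shannon sum-rate on a fixed number of carriers, when the path-loss exponent exceeds two, the power budgets are comparable and the SNR is bounded below; ii) a scheme for all nondecreasing utilities with a decoding threshold, with arbitrary budgets, noise levels and exponent and a slack of $1+\varepsilon$ in the SINR, which also handles Rayleigh fading in quasi-polynomial time; and iii) two hardness results, showing that the bound on the SNR cannot be dropped and that fading rules out polynomial time.

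## I. Introduction

A basic design problem for an interference network is to choose the transmit powers that maximize the sum of the users' utilities. The problem is nonconvex and NP-hard [2]. Scutari, Facchinei, Song, Palomar and Pang [1] responded with a general decomposition in which all users solve convex subproblems in parallel and converge to a stationary point. Their stated motivation is to find high-quality solutions efficiently, but stationarity gives no bound on the distance from the optimal value. The hardness proofs in [2], on the other side, choose the gain matrix freely, whereas physical gains decay with distance. This leaves the main question open: how close to the global optimum can an efficient algorithm get in a physical network?

Existing approaches fall into three groups. Local methods, such as [1], WMMSE [3], fractional programming [4] and their recent refinements [5], are fast and have no approximation guarantee. Global methods either have no polynomial time bound [6] or require a convex rate region [7]. In between lie approximation algorithms for geometric gains. Kesselheim obtained a constant factor for the number of links meeting a threshold [9], and a factor $O(\log n)$ for general utilities of $n$ links [10]. Halldórsson and Tonoyan obtained $O(\log^*\Delta)$ for weighted links with a common threshold [11] and $O(\log\log\Delta)$ with rate control [12], where $\Delta$ measures the diversity of lengths and rates.

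Our aim is a factor $1-\varepsilon$. We develop a decomposition that: *i)* is a PTAS for the weighted Shannon sum-rate under the conditions listed in the abstract; *ii)* covers arbitrary nondecreasing utilities with a decoding threshold, up to a factor $1+\varepsilon$ in the SINR; *iii)* extends, for those utilities, to Rayleigh fading in quasi-polynomial time; and *iv)* approximates the entire time-shared rate region. We know of no earlier polynomial-time approximation scheme for these problems with unrestricted link lengths. The exponents in our running times are large, so the results determine what is tractable and do not replace [1] in practice.

Sec. II states the problem, Sec. III introduces the decomposition, and Sec. IV gives the algorithm and the main theorem. Fading is treated in Sec. V, lower bounds and related work in Sec. VI, and applications in Sec. VII. Sec. VIII concludes. The proofs are in the Appendix.

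## II. Problem Formulation

There are $n\ge2$ links sharing $N$ carriers. Link $i$ has two *terminals* in the plane, a transmitter $x_i$ and a receiver $y_i$. Put $d_{ij}=|y_i-x_j|$ and $\ell_i=d_{ii}$. The gain from $x_j$ to $y_i$ on carrier $k$ is $G_{ij}(k)=\xi_{ij}(k)\,d_{ij}^{-\alpha}$, with $\alpha>0$. Until Sec. V, all fading coefficients $\xi_{ij}(k)$ equal one. For powers $\mathbf p=(p_{ik})$ and noise levels $\sigma_{ik}^2>0$, the interference and the SINR are

$$I_{ik}(\mathbf p)=\sum_{j\ne i}G_{ij}(k)p_{jk},\qquad \gamma_{ik}(\mathbf p)=\frac{G_{ii}(k)p_{ik}}{\sigma_{ik}^2+I_{ik}(\mathbf p)}.$$

Link $i$ is *active* on carrier $k$ if $p_{ik}>0$. With $\boldsymbol\gamma_i=(\gamma_{ik})_k$ and $\mathbf p_i=(p_{ik})_k$, the problem is

$$\text{maximize }\ U(\mathbf p)=\sum_{i=1}^n f_i(\boldsymbol\gamma_i(\mathbf p))\quad\text{subject to }\ \mathbf p_i\in\mathcal P_i\ \ \forall i. \tag{1}$$

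Its supremum is denoted by $U^\star$.

**Assumptions.** The following hold throughout.

A1) The terminals have integer coordinates in $[0,\Delta]^2$, with $\Delta\ge2$. No transmitter is located at a receiver.

A2) Each $\mathcal P_i\subseteq[0,P_{\max}]^N$ is nonempty and closed under decreasing coordinates.

A3) Each $f_i:\mathbb R_+^N\to\mathbb R_+$ is nondecreasing, with $f_i(\mathbf 0)=0$.

We count operations on real numbers, evaluations of $f_i$ and membership tests for $\mathcal P_i$ at unit cost. The numerical size of an instance is

$$\Lambda=\log_2\big(\Delta\,(2+P_{\max}/\sigma^2_{\min})\big).$$

A running time polynomial in $n\Lambda$ thus allows exponentially large ratios of lengths and powers. Constants in $O(\cdot)$ depend only on $\alpha$ and $N$, and $\varepsilon\in(0,1/4)$. We study two regimes.

**(S)** *Shannon rates.* Here $f_i(\boldsymbol\gamma)=w_i\sum_k\log(1+\gamma_k)$ with arbitrary $w_i\ge0$, and $\alpha>2$. Each $\mathcal P_i$ is convex, and for some $P>0$ and a constant $\rho\ge1$,

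$$[0,P]^N\subseteq\mathcal P_i\subseteq[0,\rho P]^N,\qquad P\,\ell_{\max}^{-\alpha}/\sigma_{\max}^2\ge1/\rho. \tag{2}$$

**(T)** *Decoding threshold.* For a constant $\beta\in(0,1]$, the value $f_i(\boldsymbol\gamma)$ does not change when the coordinates of $\boldsymbol\gamma$ below $\beta$ are replaced by zero.

*A motivating example.* Take the weighted sum-rate problem of [1] with a common total power budget and a common noise level. If each link has SNR at least $\mathtt{snr}$ when it transmits alone at full power, then (2) holds with $\rho=N\max(1,1/\mathtt{snr})$. There is no upper bound on the SNR and no lower bound on the SINR. Regime (T) covers weighted admission control and discrete modulation tables, without concavity or continuity.

## III. A Geometric Decomposition Technique

### A. Why is it not enough to cut the plane into squares?

The obvious plan is to cut the plane into squares, silence the links near the borders, and solve each square by enumeration. This needs few links per square. Here one square may hold almost all the links, nested at many scales, and a distant strong transmitter may be the main interferer of a short link.

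We therefore cut recursively and account for the interference across every cut. A dynamic program over the resulting tree is polynomial if each region can be summarized in a logarithmic number of bits. Three facts make this possible:

- Guard strips of relative width about $1/\log n$ cost little, however deep the tree is.
- In some near-optimal allocation, only a constant number of active links leave any region.
- The interference across a cut is determined by the powers in $O(\log n)$ cells, and these can be recorded with a constant number of bits per cell.

### B. Dissections and sparse allocations

A *dissection* is a binary tree whose nodes $v$ are rectangles $Q_v$, with root $[0,\Delta]^2$. Let $L_v$ be the longer side of $Q_v$. The node is a leaf if it holds no terminal or if $L_v<1/2$. Otherwise it is cut by a line perpendicular to a longer side, within the middle third of that side. Terminals on the line go to the first child.

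By induction, all aspect ratios are at most 3. Each cut multiplies the area by at most $2/3$. Hence, if $v$ is $t$ levels below $u$,

$$3^{-t}L_u\le L_v\le\min\{1,\sqrt3\,(2/3)^{t/2}\}\,L_u. \tag{3}$$

The height is therefore $h=O(\log\Delta)$, and there are $O(nh)$ nodes. The terminals of a leaf share one location, so they are all transmitters or all receivers. Set

$$\lambda=\varepsilon/1000,\qquad \delta=\varepsilon/(8000\log_2(4n)).$$

An inner node $u$ *discards* link $i$ in two cases: a terminal of $i$ held by $u$ is closer than $\delta L_u$ to the cut; or $u$ holds both terminals, the cut separates them, and $\ell_i<\lambda L_u$. A link discarded by no node is *retained*.

**Proposition 1.** From the positions alone, one can compute in polynomial time $J=\lceil2\varepsilon^{-1}\log_2n\rceil$ dissections such that every link is retained in at least $(1-\varepsilon)J$ of them.

*Proof:* Given in Appendix A.

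Call a feasible allocation *$(s,p_{\min})$-sparse* if its positive entries are at least $p_{\min}$ and the following holds on each carrier: every axis-parallel square, of any side $L$, holds terminals of at most $s$ active links of length at least $\lambda L$.

**Proposition 2.** For every feasible $\mathbf p$ there is an $(s,p_{\min})$-sparse $\mathbf p^\circ$ such that:

(a) under (S), $U(\mathbf p^\circ)\ge(1-O(\varepsilon))U(\mathbf p)$, with $s=\rho\,2^{(1/\varepsilon)^{O(1)}}$ and $p_{\min}=\varepsilon^2\sigma_{\min}^2/(2\rho)$;

(b) under (T), $U(\mathbf p^\circ)\ge U(\mathbf p)$, with $s=O(\varepsilon^{-\alpha}/\beta)$ and $p_{\min}=\beta\sigma_{\min}^2$.

*Proof:* Given in Appendix B.

### C. Certificates for the interference

Fix a dissection and a carrier, drop the index $k$, and consider retained links only. Let $\mathcal S_v$ and $\mathcal R_v$ be the sets of links whose transmitter, respectively receiver, is in $v$. A link *crosses* $v$ if it belongs to exactly one of these sets.

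A *certificate* for a power vector $p$ consists of nonnegative numbers $a_v(i)$ for $i\notin\mathcal R_v$ and $b_v(i)$ for $i\in\mathcal R_v$ such that

$$a_v(i)\ge\sum_{j\in\mathcal S_v\setminus\{i\}}G_{ij}p_j\qquad(v\text{ a leaf},\ i\notin\mathcal R_v), \tag{4}$$

$$a_u(i)\ge a_v(i)+a_{v'}(i)\qquad(i\notin\mathcal R_u), \tag{5}$$

$$b_v(i)\ge b_u(i)+a_{v'}(i)\qquad(i\in\mathcal R_v). \tag{6}$$

Here (5) and (6) are imposed whenever $v$ has parent $u$ and sibling $v'$. By induction, $a_v$ bounds the interference leaving $v$ and $b_v$ bounds the interference entering it. In particular, $b_{v(i)}(i)\ge I_i(p)$, where $v(i)$ is the leaf holding $y_i$.

Let $\eta=\varepsilon/C$ for a sufficiently large constant $C=C(\alpha)$. Put $\zeta=\eta/h$ and

$$\mathbb G=\{0\}\cup\{(1+\zeta)^j:j\in\mathbb Z\},\qquad \mathbb G_0=\{0\}\cup(\mathbb G\cap[p_{\min}/2,P_{\max}]).$$

A vector $p$ is *admissible* if its entries are in $\mathbb G_0$ and each node is crossed by at most $s$ active links. Lists of vectors $\mathcal A_v,\mathcal B_v$ are *adequate* if every admissible $p$ has a certificate with $a_v\in\mathcal A_v$, $b_v\in\mathcal B_v$ and

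$$b_{v(i)}(i)\le(1+\varepsilon/2)\,I_i(p)\quad\text{for every active }i. \tag{7}$$

**Proposition 3.** For fixed $\varepsilon$, $s$ and $p_{\min}/\sigma^2_{\min}$, adequate lists can be constructed in time polynomial in $n\Lambda$.

*Proof:* Given in Appendix C.

## IV. The Decomposition Algorithm

A *state* of node $v$ specifies a power vector in $\mathcal P_i\cap\mathbb G_0^N$ for each link $i$ crossing $v$, with at most $s$ of these links active per carrier. It also specifies a pair $(a_v,b_v)\in\mathcal A_v\times\mathcal B_v$ for each carrier. Every link with a terminal in a leaf crosses that leaf, so (4) can be checked from the state of the leaf. States of a node and its two children are *compatible* if they give equal powers to common links and satisfy (5) and (6).

> **Algorithm 1: Dissection Algorithm**
>
> **Data:** $\varepsilon$, and $s,p_{\min}$ from Proposition 2.
>
> (S.1): Compute the dissections of Proposition 1. For each one, switch off the discarded links, build adequate lists, and perform (S.2) and (S.3).
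>
> (S.2): Give each state of a leaf $v$ the value $-\infty$ if it violates (4), and otherwise
> $$\sum_{i\in\mathcal R_v}f_i\bigg(\Big(\frac{(1+\varepsilon)G_{ii}(k)p_{ik}}{\sigma_{ik}^2+b_{v,k}(i)}\Big)_{k=1}^N\bigg).$$
>
> (S.3): Working upwards, give each state of an inner node the largest sum of values of two compatible states of its children, or $-\infty$ if there are none.
>
> (S.4): Take the best root state over all dissections, trace back, and return the powers.

**Theorem 4.** Assume A1–A3 and either (S) or (T). Algorithm 1 is deterministic and returns a feasible $\mathbf p$ in time $(n\Lambda)^c$, where $c$ depends only on $\varepsilon,\alpha,N$ and on $\rho$ or $\beta$.

(a) Under (S), $U(\mathbf p)\ge(1-O(\varepsilon))\,U^\star$. Thus weighted sum-rate maximization has a PTAS.

(b) Under (T),

$$\sum_i f_i\big((1+\varepsilon)\boldsymbol\gamma_i(\mathbf p)\big)\ge(1-\varepsilon)\,U^\star. \tag{8}$$

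*Proof:* Given in Appendix D.

**Main features of Algorithm 1.** The benchmark $U^\star$ is the global optimum over continuous powers, and the power constraints are met exactly. Part (a) relaxes nothing. Nodes at the same depth can be processed in parallel, as can different dissections, so the dynamic program needs $O(\log\Delta)$ rounds.

**On the size of the exponent.** The constant $c$ is polynomial in $s$ and $1/\varepsilon$. It is therefore polynomial in $1/\varepsilon$ under (T), and exponential in a power of $1/\varepsilon$ under (S).

## V. The Fading Case

Now let the coefficients $\xi_{ij}(k)$ vary, and suppose they are known to the algorithm. For an integer $\kappa\ge1$, call the fading *$\kappa$-regular* if, on each carrier, all entries of $(\xi_{ij})$ lie in $[n^{-3},\kappa]$ and every $\kappa\times\kappa$ submatrix has mean at least $1/\kappa$. Pure path loss is 1-regular. Deep fades are allowed, provided they do not fill a large block.

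**Theorem 5.** Assume A1–A3 and (T), and fix $\varepsilon,\alpha,N,\beta$. For $\kappa$-regular fading, a feasible $\mathbf p$ satisfying (8) can be computed in time

$$\exp\big((\kappa\log_2\Delta\,\log_2(n\Lambda))^{O(1)}\big).$$

If on each carrier the $\xi_{ij}$ are independent exponential variables of mean one (Rayleigh fading), then the fading is $32\lceil\log_2n\rceil$-regular with probability at least $1-3N/n$.

*Proof:* Given in Appendix E.

The running time under Rayleigh fading is thus quasi-polynomial whenever $\Delta$ and $\Lambda$ are. The algorithm is again Algorithm 1, with other lists and parameters.

## VI. Limits and Related Works

The restrictions in Theorems 4 and 5 reflect real obstacles.

**Theorem 6.** Fix $\alpha>0$ and $N=1$.

(a) Without the SNR bound in (2), it is NP-hard to approximate the weighted sum-rate within any constant factor above $16/17$. This holds with pure path loss, equal budgets and equal noise levels.

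(b) Under the Exponential Time Hypothesis (ETH), there is an $\varepsilon>0$ such that no polynomial-time algorithm achieves (8) when the $\xi_{ij}$ range over $[1,2]$. This holds with $f_i(\gamma)=\mathbf 1[\gamma\ge2]$ and $\Lambda=O(\log n)$.

*Proof:* Given in Appendix F.

The closest earlier results are [8], [10] and [12]. Andrews and Dinitz [8] proved that maximizing the number of links above a threshold is NP-hard in the plane. They gave approximation algorithms whose ratios or running times depend on the spread of the link lengths. The algorithms of [9]–[12] are much faster than ours, work in more general metrics, and meet thresholds exactly. Their ratios do not approach one, and they give no credit to links below a threshold. Theorem 4(a) counts those links in the benchmark.

Several tools are borrowed. Dynamic programming over a random dissection is due to Arora [13]. The two passes (5) and (6) follow the fast multipole method [14]. Proposition 1 uses multiplicative reweighting [15], and packing bounds like Lemma 8(ii) are standard in the SINR literature. The slowly varying majorant in Appendix C resembles Tao's frequency envelopes [16], and the sampling in Appendix E follows [17]. What is new here is the summary of the interference in a logarithmic number of bits with no loss accumulating over the scales, together with the sparsification of Shannon-rate allocations.

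## VII. Applications

Write $r_i(\mathbf p)=\sum_k\log(1+\gamma_{ik}(\mathbf p))$. Part (a) below concerns the motivating problem of [1], with no condition on budgets, noise levels or $\alpha$. Part (b) concerns the whole rate region.

**Corollary 7.** (a) Let $U=\sum_i\theta_i(r_i)$, where $\theta_i$ is concave, nondecreasing and $w_i$-Lipschitz, with $\theta_i(0)=0$. A feasible $\mathbf p$ with

$$U(\mathbf p)\ge(1-2\varepsilon)U^\star-\varepsilon\sum_iw_i$$

can be computed in polynomial time under pure path loss, and in the time of Theorem 5 under $\kappa$-regular fading.

(b) Under (S) and pure path loss, let $\bar r_1,\dots,\bar r_n>0$ be rates achievable by time sharing among feasible allocations. One can compute in polynomial time a time-sharing schedule that gives every link at least $(1-O(\varepsilon))\bar r_i$.

*Proof:* Given in Appendix G.

## VIII. Conclusion

The NP-hardness of sum-rate maximization does not prevent near-optimal power control in planar networks. With pure path loss and under (S), any fixed accuracy is reachable in polynomial time. For threshold utilities with a small SINR slack, Rayleigh fading can be handled in quasi-polynomial time, and under ETH even bounded fading excludes polynomial time. We have not treated MIMO links or a growing number of carriers. It also remains open whether the exponent of $n$ can be made independent of $\varepsilon$.

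## Appendix

### A. Proof of Proposition 1

We first show that, for any link weights $\omega_i\ge0$, one can build a dissection discarding weight at most $(\varepsilon/4)\sum_i\omega_i$.

At an inner node $u$, bisect a longer side and choose the open half with fewer terminals. Measure the coordinate along that side from the outer end of the chosen half. Among the positions in $[L_u/3,5L_u/12]$, cut at one that minimizes the weight discarded by $u$. This weight is piecewise constant in the position, with $O(n)$ breakpoints.

Call a terminal *exposed* at $u$ if its coordinate is at most $11L_u/24$. Only exposed terminals can be within $\delta L_u$ of the cut. By (3), a descendant 19 levels below $u$ has longer side less than $L_u/24$. If it holds an exposed terminal, it lies in the chosen half, and so holds at most half the terminals of $u$. Consequently each terminal is exposed at no more than $19\log_2(4n)$ nodes.

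The minimum at $u$ is at most the average over a uniform position. Such a cut comes within $\delta L_u$ of a given exposed terminal with probability at most $24\delta$. It separates the terminals of link $i$ with probability at most $12\ell_i/L_u$. By (3), the latter quantities sum to at most $120\lambda$ over the nodes that hold both terminals and have $\ell_i<\lambda L_u$. The discarded fraction of the weight is therefore at most

$$2\cdot24\delta\cdot19\log_2(4n)+120\lambda\le\varepsilon/4.$$

Now start from unit weights and build $J$ dissections, each time doubling the weights of the discarded links. A link discarded $t$ times satisfies $2^t\le n(1+\varepsilon/4)^J$. Hence $t\le\log_2n+0.37\varepsilon J\le\varepsilon J$. ∎

### B. Proof of Proposition 2

We state a packing lemma for the fading model of Sec. V. Pure path loss is the case $\kappa=1$.

**Lemma 8.** Fix a carrier with $\kappa$-regular fading.

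(i) Let $z\ge0$ have sum $Z$ and entries at most $Z/\kappa$. Fewer than $\kappa$ indices $i$ satisfy $\sum_j\xi_{ij}z_j<Z/\kappa$.

(ii) In any allocation, a square of side $L$ holds terminals of at most $4\kappa+2\kappa^2(3/\lambda)^\alpha/\beta$ links that have length at least $\lambda L$ and SINR at least $\beta$.

*Proof.* (i) We may assume $Z>0$. Then $z/Z$ is a convex combination of uniform distributions on sets of size $\kappa$. So the mean of $\sum_j\xi_{ij}z_j$ over any $\kappa$ rows is at least $Z/\kappa$.

(ii) Suppose $m\ge2\kappa$ such links have their transmitters in the square, and order them by increasing $p_j$. Apply (i) to the indicator of the last $m-\kappa$ links. Some link $i$ among the first $\kappa$ has $\sum_j\xi_{ij}\ge(m-\kappa)/\kappa$, the sum being over those last links. For each of them, $d_{ij}\le\ell_i+2L\le3\ell_i/\lambda$, and hence

$$p_jd_{ij}^{-\alpha}\ge(\lambda/3)^\alpha p_i\ell_i^{-\alpha}.$$

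The signal of $i$ is at most $\kappa p_i\ell_i^{-\alpha}$. Thus $m-\kappa\le\kappa^2(3/\lambda)^\alpha/\beta$.

For links with receivers in the square, order by $p_j\ell_j^{-\alpha}$ and use $d_{ij}\le3\ell_j/\lambda$. The same displayed inequality follows, and so does the same bound. ∎

*Part (b).* Set $p_{ik}=0$ whenever $\gamma_{ik}<\beta$. The other SINRs do not decrease, so by (T) and A3 neither does $U$. Every remaining positive power is at least $\beta\sigma^2_{\min}$, because $\ell_i\ge1$. Lemma 8(ii) gives the sparsity.

*Part (a).* We treat each carrier separately, in units where $\ell_{\max}=P=1$. By (2), $p_j\le\rho$ and $\sigma_i^2\le\rho$. Let $D_i=\sigma_i^2+I_i(p)$. We use repeatedly that $\log(1+t\gamma)\ge t\log(1+\gamma)$ for $t\in[0,1]$.

*Step 1: bounding the power per unit area.* Let $K\ge1/\varepsilon$ be an integer, fixed below. Put $\tau=\varepsilon(1+2K)^{-\alpha}$. For $t=1,\dots,\lceil1/(\varepsilon\tau)\rceil$, call link $i$ *bad* for $t$ if the transmitters $j\neq i$ with $K^{2t-2}<d_{ij}\le K^{2t}$ contribute more than $\tau D_i$ to $I_i$.

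Each link is bad for fewer than $1/\tau$ values of $t$. Choose $t$ so that the bad links carry at most a fraction $\varepsilon$ of the weighted rate. Set $R=K^{2t-1}$, $\Psi_0=\rho/\varepsilon$ and

$$\Psi(x)=\sum_j\frac{p_j}{(R+|x-x_j|)^\alpha},\qquad \chi_j=\min\Big\{1,\frac{\Psi_0}{\Psi(x_j)}\Big\},\qquad p'_j=\chi_jp_j.$$

The triangle inequality gives

$$\chi_j\le(1+|x_i-x_j|/R)^\alpha\chi_i. \tag{9}$$

Let $E$ be a set of diameter at most $R$. For $x_j\in E$ we have $\Psi(x_j)\ge(2R)^{-\alpha}\sum_{x_l\in E}p_l$. Therefore

$$\sum_{x_j\in E}p'_j\le W:=\Psi_0(2R)^\alpha. \tag{10}$$

Let $D_i'=\sigma_i^2+I_i(p')$. We claim that $D'_i\le(1+O(\varepsilon))\chi_iD_i$ if $i$ is not bad. This is immediate if $\chi_i=1$.

Suppose $\chi_i<1$. Since $d_{ij}\le R+|x_i-x_j|$, we have $\Psi(x_i)\le\rho+D_i$. Thus $\Psi_0=\chi_i\Psi(x_i)\le\rho+\chi_iD_i$, which gives $\Psi_0\le2\chi_iD_i$. Split $D_i'$ into four parts.

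- The noise is at most $\rho=\varepsilon\Psi_0\le2\varepsilon\chi_iD_i$.
- If $d_{ij}\le R/K$, then $|x_i-x_j|\le2R/K$. By (9), these transmitters contribute at most $(1+2\varepsilon)^\alpha\chi_iD_i$.
- If $R/K<d_{ij}\le KR$, then $|x_i-x_j|\le2KR$. These transmitters contribute at most $(1+2K)^\alpha\tau\chi_iD_i=\varepsilon\chi_iD_i$.
- The annulus $mR<d_{ij}\le(m+1)R$ is covered by $O(m)$ sets of diameter $R$. By (10), the transmitters beyond $KR$ contribute $O(\Psi_0\sum_{m\ge K}m^{1-\alpha})$. Since $\alpha>2$, a choice $K=(1/\varepsilon)^{O(1)}$ makes this at most $\varepsilon\Psi_0\le2\varepsilon\chi_iD_i$.

This proves the claim. The signal of $i$ is multiplied by $\chi_i$, so $p'$ keeps a fraction $1-O(\varepsilon)$ of the weighted rate.

*Step 2: thinning.* Let $\gamma_i'$ be the SINR under $p'$. Select each active link independently with probability

$$q_i=\min\{1,\max(\gamma_i',p_i')/\varepsilon\}.$$

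Give a selected link the power $p_i'/q_i\le\max(p_i',\varepsilon)$, and switch off the rest. The expected power of every link is unchanged.

Let $D_i''$ be the resulting interference plus noise. Let $E_i$ be the event that $D_i''\le D_i'/\varepsilon$ and that the other transmitters within $R/2$ of $x_i$ have total power at most $W/\varepsilon$. Both $D_i''$ and $E_i$ are independent of the selection of $i$. By (10) and Markov's inequality, $\Pr(E_i)\ge1-2\varepsilon$. Hence $\mathbb E[D_i''\mid E_i]\le D_i'/(1-2\varepsilon)$.

Keep link $i$ only if it is selected and $E_i$ holds. Removing links cannot harm the kept ones. The function $D\mapsto\log(1+S/D)$ is convex for $S\ge0$, so by Jensen's inequality the expected rate of $i$ is at least

$$(1-2\varepsilon)^2\,q_i\log(1+\gamma_i'/q_i)\ge(1-2\varepsilon)^2(1-\varepsilon)\log(1+\gamma_i').$$

The last step holds because either $q_i=1$ or $\gamma_i'/q_i\le\varepsilon$. Fix an outcome $p''$ whose weighted rate is at least its expectation.

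Every kept link has $\max(\gamma_i',p_i')/q_i\ge\varepsilon$. It therefore has SINR at least $\varepsilon^2$ or power at least $\varepsilon$. Lemma 8(ii) with $\beta=\varepsilon^2$ bounds the first kind. A set of diameter $1/2$ holds at most $1+W/\varepsilon^2$ transmitters of the second kind.

If a link of length at least $\lambda L$ has a terminal in a square of side $L$, then $L\le1/\lambda$, and its transmitter lies in the concentric square of side $1/\lambda+2$. So there are $O(\lambda^{-2}W/\varepsilon^2)$ such links of the second kind. Since $R\le2^{(1/\varepsilon)^{O(1)}}$, this gives the stated $s$.

Finally, return to the original units and put $\mathbf p^\circ=\mathbf p''/(1+\varepsilon)$. This divides the rates by at most $1+\varepsilon$. Moreover,

$$\mathbf p_i^\circ\le(\mathbf p_i+\varepsilon P\mathbf 1)/(1+\varepsilon)\in\mathcal P_i$$

by convexity, so $\mathbf p^\circ$ is feasible. Each positive entry of $\mathbf p''$ is at least $\min(\varepsilon^2\sigma^2_{\min},\varepsilon P)$, and $P\ge\sigma_{\min}^2/\rho$ by (2). This gives the stated $p_{\min}$. ∎

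### C. Proof of Proposition 3

Write $z\preceq c$ if $z$ is $c$ or a descendant of $c$. For a non-root node $c$, let $c'$ be its sibling, $\Gamma^c$ the line separating them, and $L^c$ the longer side of their parent. Call $z\preceq c$ *$c$-small* if it is a leaf or

$$L_z\le\eta\,(\operatorname{dist}(Q_z,\Gamma^c)+\delta L^c).$$

Descendants of $c$-small nodes are $c$-small. Let $\mathcal F_c$ be the set of maximal $c$-small nodes, and let $\mathcal T_c$ be the subtree with root $c$ and leaves $\mathcal F_c$. Let $\mathcal O(v)$ be the set of non-root nodes $c\succeq v$ for which $v$ is not $c$-small.

**Lemma 9.** (i) Let $x,x'$ be terminals of a $c$-small node $z$, and let $y$ be a terminal in $c'$ of a retained link. Then $|x-y|\le(1+2\eta)|x'-y|$ and $L_z\le|x-y|$.

(ii) $|\mathcal T_c|=O(\eta^{-2}\delta^{-1})$.

(iii) $|\mathcal O(v)|=O(\log(1/\eta))$.

*Proof.* (i) If $z$ is a leaf, then $x=x'$ and $L_z<1\le|x-y|$. Otherwise, $y$ is at least $\delta L^c$ beyond $\Gamma^c$, so $\operatorname{dist}(y,Q_z)\ge L_z/\eta$. The diameter of $Q_z$ is at most $2L_z$.

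(ii) A node $z\preceq c$ that is not $c$-small has $L_z>\eta\delta L^c$ and is within $L_z/\eta$ of $\Gamma^c$. Those with $l<L_z\le2l$ lie in a strip of area at most $4lL^c/\eta$. Each has area at least $l^2/3$, and by (3) their interiors overlap $O(1)$ times. So there are $O(L^c/(\eta l))$ of them. Summing over $l=2^j\eta\delta L^c$, $j\ge0$, bounds the number of inner nodes of the binary tree $\mathcal T_c$.

(iii) Suppose that $c_1,c_2\in\mathcal O(v)$ have parallel lines and that $c_2$ is a proper descendant of $c_1$. Cuts are in the middle third, so the lines are at least $L^{c_2}/3$ apart. Both are within $L_v/\eta$ of $Q_v$, so they are at most $3L_v/\eta$ apart. Thus, apart from the highest node for each of the two directions, every $c\in\mathcal O(v)$ has $L^c\le9L_v/\eta$. Now use (3). ∎

Fix an admissible $p$. We construct a certificate with a short description, and then let the lists contain all vectors with such descriptions. Let $\lceil\cdot\rceil_{\mathbb G}$ denote rounding up to $\mathbb G$. Define

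$$A_v(i)=\sum_{j\in\mathcal S_v}G_{ij}p_j,\qquad B_v(i)=\sum_{j\notin\mathcal S_v}G_{ij}p_j,\qquad g_v(i)=\max_{j\in\mathcal S_v}d_{ij}^{-\alpha},$$

with empty maxima equal to zero. These sums may include the useful signal $j=i$. It is removed in Step 4.

*Step 1: tables.* Put $M_v=\lceil\sum_{j\in\mathcal S_v}p_j\rceil_{\mathbb G}$ at a leaf, and $M_u=\lceil M_v+M_{v'}\rceil_{\mathbb G}$ at a node with children $v,v'$. The roundings cost at most a factor $(1+\zeta)^{h+1}\le e^{2\eta}$. By Lemma 9(i),

$$M_zg_z(i)\le e^{O(\eta)}A_z(i)\qquad(z\text{ $c$-small},\ i\in\mathcal R_{c'}). \tag{11}$$

Recording all the numbers $M_z$, $z\in\mathcal F_c$, would take too many bits. We replace them by a slowly varying majorant. Let $\vartheta=\eta/(4\cdot6^\alpha)$, and let $t(z,\tilde z)$ be the distance in the tree $\mathcal T_c$. For every $z\in\mathcal T_c$, let $m_c(z)$ be

$$\sum_{\tilde z\in\mathcal F_c}\vartheta^{\,t(z,\tilde z)}M_{\tilde z}$$

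rounded up to a power of $1+\eta$, or zero if the sum vanishes. We call $m_c$ the *table* of $c$. Clearly $m_c(z)\ge M_z$ on $\mathcal F_c$. We claim that, for $i\in\mathcal R_{c'}$,

$$\varphi_c(i):=\sum_{z\in\mathcal F_c}m_c(z)g_z(i)\le e^{O(\eta)}A_c(i). \tag{12}$$

Let $z,\tilde z\in\mathcal F_c$ be at tree distance $t\ge1$, and let them hold transmitters $x,\tilde x$. Their lowest common ancestor has longer side at most $3^tL_z$. Lemma 9(i) gives

$$|\tilde x-y_i|\le(1+\sqrt2\cdot3^t)|x-y_i|\le6^t|x-y_i|.$$

Hence $g_z(i)\le6^{\alpha t}g_{\tilde z}(i)$. At most $2^t$ nodes are at distance $t$ from the leaf $\tilde z$ of $\mathcal T_c$. So whenever $M_{\tilde z}>0$,

$$\sum_{z\in\mathcal F_c}\vartheta^{\,t(z,\tilde z)}g_z(i)\le g_{\tilde z}(i)\sum_{t\ge0}(\eta/2)^t\le(1+\eta)g_{\tilde z}(i).$$

Multiply by $M_{\tilde z}$, sum over $\tilde z$ and use (11). This proves (12).

*Step 2: outgoing bounds.* For $i\notin\mathcal R_v$, let $c\succeq v$ be the node whose sibling holds $y_i$. Set

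$$a_v(i)=\begin{cases}M_v\,g_v(i)&\text{if $v$ is $c$-small},\\[2pt] \sum_{z\in\mathcal F_c,\ z\preceq v}m_c(z)g_z(i)&\text{otherwise.}\end{cases}$$

Leaves are $c$-small, so (4) holds. If $u$ is $c$-small, (5) follows from $M_u\ge M_v+M_{v'}$ and $g_u\ge\max(g_v,g_{v'})$. Otherwise each child of $u$ is either not $c$-small or lies in $\mathcal F_c$, where $m_c\ge M$, and (5) follows again. Note also that $a_c\le\varphi_c$ on $\mathcal R_{c'}$.

*Step 3: incoming bounds.* Put $F_v=0$ at the root. If $v$ has parent $u$, put

$$F_v=\Big\lceil F_u+\sum_{c:\,v\in\mathcal F_c}\ \max_{j\in\mathcal R_v}\varphi_{c'}(j)\Big\rceil_{\mathbb G}.$$

For every node $v$ and $i\in\mathcal R_v$, set

$$b_v(i)=F_v+\sum_{c\in\mathcal O(v)}\varphi_{c'}(i).$$

The set $\mathcal O(u)\cup\{v\}$ is the disjoint union of $\mathcal O(v)$ and $\{c:v\in\mathcal F_c\}$. Therefore $b_v(i)\ge b_u(i)+\varphi_{v'}(i)$, which implies (6).

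Unrolling the recursion, each non-root $c\succeq v$ contributes one term to $b_v(i)$. The term is either $\varphi_{c'}(i)$, or the maximum of $\varphi_{c'}$ over the receivers of the node of $\mathcal F_c$ that holds $y_i$. By (12) and Lemma 9(i), it is at most $e^{O(\eta)}A_{c'}(i)$. There are at most $h$ roundings, and $\sum_{c\succeq v}A_{c'}(i)=B_v(i)$. Hence

$$b_v(i)\le e^{O(\eta)}B_v(i). \tag{13}$$

*Step 4: removing the useful signal.* For an active link $i$, let $c_i$ be the node that holds $x_i$ and whose sibling $c_i'$ holds $y_i$. We change the following entries:

- $a_v(i)$, for every $v\preceq c_i$ that holds $x_i$ or is not $c_i$-small;
- $b_v(i)$, for every $v\preceq c_i'$ that holds $y_i$.

Process the first group upwards and then the second group downwards. Replace each entry by the right side of its inequality (4), (5) or (6), rounded up to $\mathbb G$. An inequality whose left side is unchanged contains no changed entry, so the result is still a certificate.

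The new value of $b_{v(i)}(i)$ is obtained by adding and rounding terms of four kinds:

- the right side of (4) at the leaf holding $x_i$;
- entries $a_v(i)$ with $v$ being $c_i$-small and not holding $x_i$, bounded by (11);
- entries $a_{v'}(i)$, where $v$ is a proper descendant of $c_i'$ holding $y_i$, bounded by (12);
- the entry $b_u(i)$ at the parent $u$ of $c_i$, bounded by (13).

These bounds involve disjoint sets of transmitters, and none involves $x_i$. Each term undergoes at most $2h$ further roundings. Hence $b_{v(i)}(i)\le e^{O(\eta)}I_i(p)$, which gives (7) for $C$ large enough.

A link whose entry is changed at $v$ is active and crosses either $v$ or a node of $\mathcal O(v)$. So at most $s(1+|\mathcal O(v)|)$ entries are changed at $v$.

*Step 5: counting.* The pair $(a_v,b_v)$ is determined by $M_v$, $F_v$, the tables $m_c$ and $m_{c'}$ for $c\in\mathcal O(v)$, and the indices and values of the changed entries.

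Every nonzero number in this description lies between $\vartheta^{2h}(2\Delta)^{-\alpha}p_{\min}/2$ and $O(nP_{\max})$. Each is a power of $1+\zeta$ or $1+\eta$, so it has polynomially many possible values.

A nonzero table is positive everywhere. Before rounding, its values at adjacent nodes have ratio in $[\vartheta,1/\vartheta]$. The exponents of adjacent values therefore differ by $O(\eta^{-1}\log(1/\eta))=O(\eta^{-2})$. Given the value at $c$, Lemma 9(ii) bounds the number of tables by

$$O(\eta^{-2})^{|\mathcal T_c|}=n^{O(\varepsilon^{-3}\log(1/\varepsilon))}.$$

By Lemma 9(iii), a description contains $O(\log(1/\varepsilon))$ tables and $O(s\log(1/\varepsilon))$ changed entries. All descriptions can thus be enumerated in polynomial time, without knowing $p$. The vectors they define form adequate lists. ∎

### D. Proof of Theorem 4

Consider compatible states on a whole dissection, satisfying (4) at the leaves. The nodes crossed by link $i$ are those on the path between its two leaves, except the top node. Consecutive ones are parent and child, or siblings. Compatibility therefore assigns one feasible power vector to each retained link.

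The states give a certificate for the resulting allocation $\mathbf p$. By A3, the sum of the leaf values is at most $\sum_if_i((1+\varepsilon)\boldsymbol\gamma_i(\mathbf p))$. The algorithm maximizes this sum of leaf values.

Conversely, let $\mathbf p^\circ$ be $(s,p_{\min})$-sparse. By Proposition 1 and averaging, some dissection retains links that contribute at least $(1-\varepsilon)U(\mathbf p^\circ)$. Switch off the other links and round the powers down to $\mathbb G$.

A retained link crossing $v$ is separated at an ancestor $u$ of $v$, so its length is at least $\lambda L_u\ge\lambda L_v$. By sparsity, the rounded allocation is admissible on each carrier. Adequacy now supplies compatible states satisfying (4) and (7).

Since $(1+\zeta)(1+\varepsilon/2)\le1+\varepsilon$, the argument of $f_i$ in (S.2) is at least $\boldsymbol\gamma_i(\mathbf p^\circ)$ for each retained $i$. The output therefore satisfies

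$$\sum_if_i((1+\varepsilon)\boldsymbol\gamma_i(\mathbf p))\ge(1-\varepsilon)U(\mathbf p^\circ).$$

Proposition 2(b) gives (8). Under (S), the left side is at most $(1+\varepsilon)U(\mathbf p)$, and Proposition 2(a) gives part (a).

A node has at most $\big((n|\mathbb G_0|+1)^s|\mathcal A_v||\mathcal B_v|\big)^N$ states. By Proposition 3, trying all triples of states at all nodes takes polynomial time. ∎

### E. Proof of Theorem 5

By Lemma 8(ii), Proposition 2(b) holds with $s=O(\kappa^2\varepsilon^{-\alpha}/\beta)$ and $p_{\min}=\beta\sigma^2_{\min}/\kappa$. Appendix D does not use the form of the gains. It remains to construct adequate lists for each carrier. We keep the notation of Appendix C.

Let $z$ be $c$-small, with total power $\mu>0$. For $i\in\mathcal R_{c'}$ write $g=g_z(i)$. By Lemma 9(i), $d_{ij}^{-\alpha}\in[3^{-\alpha}g,g]$ for $j\in\mathcal S_z$. In particular, $A_z(i)\ge3^{-\alpha}n^{-3}g\mu$.

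Repeatedly set aside the strongest remaining transmitter of $z$, and let $\mu'$ be the remaining power. Stop as soon as one of two conditions holds.

1. $\mu'\le\zeta\,3^{-\alpha}n^{-3}\mu/\kappa$. The remaining transmitters then contribute at most $\zeta A_z(i)$, and we omit them.
2. No remaining power exceeds $\mu'/\kappa$. By Lemma 8(i), the remaining transmitters then contribute at least $3^{-\alpha}g\mu'/\kappa$, except at fewer than $\kappa$ receivers.

Each step removes more than a fraction $1/\kappa$ of $\mu'$, so there are $O(\kappa\log(\kappa n/\zeta))$ steps.

In the second case, draw $S$ of the remaining transmitters independently, in proportion to their powers, and give each draw the power $\mu'/S$. The estimate at $y_i$ is unbiased and is an average of $S$ variables in $[0,\kappa g\mu']$. By Hoeffding's inequality, for $S=O(\kappa^4\zeta^{-2}\log n)$ some sample has error at most $\zeta3^{-\alpha}g\mu'/\kappa$ at every receiver of $c'$.

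Round the powers set aside or sampled up to $\mathbb G$. This short list of transmitters reproduces $A_z(i)$ within a factor $e^{\pm2\zeta}$, with fewer than $\kappa$ exceptional receivers in $c'$.

Let $\hat A_v,\hat B_v$ be $A_v,B_v$ with the term $j=i$ omitted. They satisfy (4)–(6) with equality, and differ from $A_v,B_v$ only at the active links crossing $v$. For each non-root $c\succeq v$, the node $v$ is partitioned into at most $|\mathcal T_c|$ nodes that are $c$-small, and $c'$ is partitioned by $\mathcal F_{c'}$. Apply the construction above to all these nodes. For exceptional receivers and active crossing links, record the entry of $\hat A_v$ or $\hat B_v$ explicitly, rounded up to $\mathbb G$.

We obtain vectors $\tilde A_v,\tilde B_v$ within $e^{\pm2\zeta}$ of $\hat A_v,\hat B_v$ in every entry. By Lemma 9(ii), their descriptions have $(\kappa h\log_2(n\Lambda))^{O(1)}$ bits for fixed $\varepsilon$ and $\beta$. For a node of depth $t$, set

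$$a_v=e^{2\zeta(2(h-t)+1)}\tilde A_v,\qquad b_v=e^{2\zeta(2(h+t)+1)}\tilde B_v.$$

Then

$$e^{4\zeta(h-t)}\hat A_v\le a_v\le e^{4\zeta(h-t+1)}\hat A_v,\qquad e^{4\zeta(h+t)}\hat B_v\le b_v\le e^{4\zeta(h+t+1)}\hat B_v.$$

These bounds imply (4)–(6) and $b_{v(i)}(i)\le e^{12\eta}I_i(p)$. Enumerating the descriptions gives adequate lists and the stated running time.

Now consider Rayleigh fading, with $\kappa=32\lceil\log_2n\rceil$. An entry lies outside $[n^{-3},\kappa]$ with probability at most $2n^{-3}$. A $\kappa\times\kappa$ submatrix with mean below $1/\kappa\le1/32$ has at least half its entries below $1/16$. This has probability at most $2^{\kappa^2}16^{-\kappa^2/2}=2^{-\kappa^2}$. The failure probability on one carrier is thus at most $2/n+n^{2\kappa}2^{-\kappa^2}\le3/n$. ∎

### F. Proof of Theorem 6

*(a)* It is NP-hard to approximate Max-Cut within any constant factor above $16/17$ [18]. Take a graph with vertices $1,2,\dots$ and $m\ge2$ edges, and replace each edge by two opposite arcs. Let $D=\lceil m^{7/\alpha}\rceil$. The arc $(u,v)$ becomes a link from $(uD,0)$ to $(vD,1)$. Every link has budget 1, noise $\sigma^2=m^{-4}$ and weight $w_i=\sigma^2\ell_i^\alpha$.

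Given a vertex set $S$, activate at full power the arcs from $S$ to its complement. Each has interference at most $mD^{-\alpha}\le\sigma^2m^{-2}$ and SINR at most $m^{-3}$. So each contributes $1-O(m^{-2})$.

Conversely, given $p$, let $z_v$ be the largest power of an arc leaving $v$, and put $S=\{v:z_v\ge\sigma\}$. The arc $(u,v)$ contributes at most

$$w_i\gamma_i\le\frac{\sigma^2z_u}{\sigma^2+z_v}\le\mathbf 1[u\in S,\ v\notin S]+\sigma.$$

Thus $S$ cuts at least $U(p)-2/m$ edges, while $U^\star$ is at least the maximum cut minus $O(1/m)$. The claim follows.

*(b)* A free game has question sets $X,Y$ and payoffs $V(x,y,a,b)\in[0,1]$, given as a table. Its value is the maximum, over answer functions, of the mean of $V(x,y,a(x),b(y))$ on $X\times Y$. Under ETH, there is a constant $c_0>0$ such that no polynomial-time algorithm distinguishes value 1 from value at most $1-c_0$ [19]. By duplicating questions, assume $X=Y=\{1,\dots,m\}$.

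Choose an integer $D$, polynomial in $m$, such that $m/D$ and $mD^{-\alpha}$ are sufficiently small multiples of $\varepsilon$. Put $Z=mD^{-2\alpha}$. Create two groups of links.

- Link $(x,a)$ goes from $(xD,0)$ to $(xD,1)$. It has budget 1 and noise $(1-\varepsilon)/2$.
- Link $(y,b)$ goes from $(yD,D^2+1)$ to $(yD,D^2)$. It has budget $2(1+2\varepsilon)Z$ and noise $\varepsilon Z$.

The fading coefficient from $(x,a)$ to $(y,b)$ is $2-V(x,y,a,b)$, and all others are 1. The path-loss factor from $(x,a)$ to $(y,b)$ lies in $[(1-\varepsilon)D^{-2\alpha},D^{-2\alpha}]$.

If the value is 1, activate the links of optimal answers at full power. The interference is at most $\varepsilon/2$ in the first group and at most $(1+\varepsilon)Z$ in the second. Hence $U^\star\ge2m$, and (8) yields $2(1-\varepsilon)m$ links with SINR at least $2/(1+\varepsilon)$.

Conversely, suppose an allocation has that many such links. Since $2/(1+\varepsilon)>1$, each question has at most one. So at least $(1-2\varepsilon)m$ questions on each side receive an answer. These links have power at least $1-2\varepsilon$ in the first group, and interference at most $(1+\varepsilon)(1+2\varepsilon)Z$ in the second. For each answered $y$, it follows that

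$$\sum_{x\text{ answered}}\big(2-V(x,y,a(x),b(y))\big)\le(1+O(\varepsilon))\,m.$$

The value of the game is then at least $1-O(\varepsilon)$. For small $\varepsilon$, an algorithm achieving (8) would distinguish the two cases. ∎

### G. Proof of Corollary 7

*(a)* Let $\beta=\varepsilon/N$ and $f_i(\boldsymbol\gamma)=\theta_i\big(\sum_{k:\gamma_k\ge\beta}\log(1+\gamma_k)\big)$. These utilities satisfy A3 and (T). The Lipschitz bound and concavity give

$$f_i(\boldsymbol\gamma_i)\ge\theta_i(r_i)-\varepsilon w_i,\qquad f_i((1+\varepsilon)\boldsymbol\gamma_i)\le(1+\varepsilon)\theta_i(r_i).$$

Now apply (8).

*(b)* We use the standard reweighting scheme of [15], [20]. Let $\nu=1-O(\varepsilon)$ be the ratio in Theorem 4(a), and put $Z=\varepsilon^{-2}\ln n$. Maintain loads $z_i$, initially zero, and call link $i$ *unfinished* while $z_i<Z$. Let $\Phi$ be the sum of $(1-\varepsilon)^{z_i}$ over the unfinished links.

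In each step, run Algorithm 1 with weights $w_i=(1-\varepsilon)^{z_i}/\bar r_i$ on the unfinished links and zero elsewhere. Since the rates $\bar r_i$ are achievable, the output satisfies $\sum_iw_ir_i(\mathbf p)\ge\nu\Phi$. Schedule $\mathbf p$ for time $t=1/\max_i(r_i(\mathbf p)/\bar r_i)$, where the maximum is over unfinished links. Note that $t\le1/\nu$. Add $t\,r_i(\mathbf p)/\bar r_i$ to each $z_i$.

Each step adds 1 to some unfinished load, so there are at most $n\lceil Z\rceil$ steps. Since $(1-\varepsilon)^x\le1-\varepsilon x$ on $[0,1]$, a step multiplies $\Phi$ by at most $e^{-\varepsilon\nu t}$. Before the last step, $\Phi\ge(1-\varepsilon)^Z$. The total time is therefore at most

$$\frac{\ln n-Z\ln(1-\varepsilon)}{\varepsilon\nu}+\frac1\nu=(1+O(\varepsilon))Z.$$

In this time, every link $i$ has delivered at least $Z\bar r_i$. ∎
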